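# The sharp damping threshold for global stability in one-dimensional chemotaxis with logistic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the system $u_t=u_{xx}-\chi(uv_x)_x+u(a-bu)$, $0=v_{xx}-\lambda v+\mu u$, the state $a/b$ is known to be globally stable for every $a>0$ when $b>2\chi\mu$. We prove that on the line and the half line this holds if and only if $b\ge\chi\mu$. The proof combines a maximum principle over families of intervals with a Lyapunov functional built from a Schwarzian derivative. For the attraction–repulsion system of Bao and Shen, we also weaken the general stability condition, and we remove all largeness assumptions on $b$ from their theorems on boundedness, persistence and existence of entire solutions.

## 1. Introduction and results

We study
$$
\begin{cases}
u_t=u_{xx}-\chi_1(uv_{1,x})_x+\chi_2(uv_{2,x})_x+u\big(a(t,x)-b(t,x)u\big),\\
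0=v_{i,xx}-\lambda_iv_i+\mu_iu,\qquad i=1,2,
\end{cases}\tag{1.1}
$$
on $\mathbb R$, or on $(0,\infty)$ with Neumann conditions. Here $\chi_i,\mu_i\ge0$ and $\lambda_i>0$. The functions $a,b$ are bounded and globally Lipschitz, with $a_{\inf},b_{\inf}>0$. The initial datum $u(t_0,\cdot)=u_0\ge0$ is bounded and uniformly continuous. Put
$$
\alpha_i=\chi_i\mu_i,\quad \alpha=\alpha_1-\alpha_2,\quad \Lambda=\max\{\lambda_1,\lambda_2\},\quad
p=\frac{(\alpha_1\lambda_1-\alpha_2\lambda_2)_+}{\Lambda},\quad q=\alpha_1\Big(1-\frac{\lambda_1}{\lambda_2}\Big)_+ .
$$

A solution is *entire* if it is defined for all $t\in\mathbb R$, and *uniformly positive* if $0<\inf u\le\sup u<\infty$. If $a=a(t)$ and $b=b(t)$, one such solution is
$$
u^*(t)=\Big(\int_{-\infty}^t b(s)\,e^{-\int_s^ta}\,ds\Big)^{-1}.
$$
We say that **global stability** holds if $u^*$ is the only uniformly positive entire solution, and $\|u(t,\cdot)-u^*(t)\|_\infty\to0$ whenever $\inf u_0>0$.

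### Previous results

Bao and Shen [1, Theorems 1.1–1.4] use three hypotheses. After simplifying their constants $M$ and $K$, these read
$$
\text{(H1) } b_{\inf}>p+q,\qquad
\text{(H2) } b_{\inf}>p+q+\frac{a_{\sup}}{a_{\inf}}\alpha_1,\qquad
\text{(H3) } b_{\inf}>2(p+q).
$$
They prove global boundedness and existence of uniformly positive entire solutions under (H1), uniform persistence under (H2), and global stability under (H3).

For a single attractant, (H3) is the condition $b>2\chi\mu$ of Tello and Winkler [16]. Salako and Shen extended it to the whole space, to two signals and to time-dependent coefficients [12–14]. It is also the condition for convergence in Hamel–Henderson [5] and in the 2026 paper of Shen [15, Proposition 1.2]. To my knowledge, the constant $2$ has not been lowered in any criterion valid for all $a$.

There are also criteria that depend on $a$; see [7, 3] for related models on bounded domains. For one attractant and constant coefficients, the standard logarithmic entropy gives $b>\frac{\alpha}{4}\sqrt{a/\lambda}$. This bound is below $\alpha$ only when $a<16\lambda$, and it exceeds $2\alpha$ when $a>64\lambda$.

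For one signal and constant coefficients, boundedness for every $b>0$ is proved in [6]. Lower bounds for bounded solutions, without smallness assumptions, are proved in [5].

### New results

**Theorem 1 (sharp threshold).** *Suppose $\alpha_2=0$ or $\lambda_1=\lambda_2$.*

1. *If $a=a(t)$ and $b$ is a constant with $b\ge\alpha$, global stability holds. More generally, it holds for $b=b(t)$ if $b_{\inf}\ge\alpha$ and $b_{\sup}\le\max\{3\alpha,\,2b_{\inf}\}$.*
2. *For every constant $b\in(0,\alpha)$, there are arbitrarily large constants $a$ for which (1.1) has a nonconstant uniformly positive steady state.*

Thus the threshold $2\alpha$ is halved, the endpoint is included, and no smaller threshold works for all $a$. Part 2 is a standard bifurcation argument (compare [16, 10]). The heart of part 1 is the following Liouville theorem.

**Theorem 2.** *Let $d(t)$ and $\chi(t)$ be bounded Lipschitz functions with $\inf d>0$ and $\frac13\le\chi\le1$. The only uniformly positive entire solution on $\mathbb R$ of*
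$$
u_t=d\,u_{xx}-\chi\,(uv_x)_x+u(1-u),\qquad v-v_{xx}=u,\tag{1.2}
$$
*with $v$ bounded, is $u\equiv1$.*

The next two theorems hold for arbitrary $\chi_i,\mu_i,\lambda_i$.

**Theorem 3.** *If $a=a(t)$, $b=b(t)$ and $b_{\inf}>\frac32p+2q$, global stability holds.*

**Theorem 4 ((H1) and (H2) are unnecessary).** *There are constants $0<m_0\le M_0$, depending only on $\chi_i,\mu_i,\lambda_i$ and on the upper bounds, lower bounds and Lipschitz constants of $a,b$, with the following properties.*

1. *Every solution is global and bounded, and $u\le M_0$ for $t\ge t_0+2$.*
2. *If $R^{-1}\le u_0\le R$, then $u$ is uniformly positive, and $u\ge m_0$ for $t\ge t_0+T(R)$.*
3. *There is an entire solution with $m_0\le u\le M_0$. If $a,b$ have a common period in $t$, the solution can be chosen with that period.*

Theorem 1(1) has two immediate consequences for constant coefficients with $b\ge\alpha$. By even periodic extension, global stability holds on bounded intervals with Neumann conditions. Also, every bounded travelling wave $U(x-ct)$ with $\liminf_{x\to-\infty}U>0$ satisfies $U(-\infty)=a/b$, because its limits of translates at $-\infty$ are uniformly positive entire solutions. See [8, 15] for such waves.

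Theorem 3 is not claimed to be sharp, and stability for $x$-dependent coefficients is not treated here.

## 2. Preliminaries

Even reflection reduces the half line to the line, so we work on $\mathbb R$. Let $K_i=\frac12\sqrt{\lambda_i}\,e^{-\sqrt{\lambda_i}|x|}$ and $\psi=\chi_1v_1-\chi_2v_2$. Then $\lambda_iv_i=\mu_iK_i*u$, and
$$
u_t=u_{xx}-\psi_xu_x+\Gamma u,\qquad \Gamma=a-bu+\alpha u-\alpha_1K_1*u+\alpha_2K_2*u.\tag{2.1}
$$

**Local theory.** Each datum has a unique maximal classical solution, which is nonnegative and can cease to exist only if $\|u(t)\|_\infty$ becomes unbounded [1, Lemma 2.1]. The proof is a contraction argument in Duhamel's formula. It applies to Lipschitz coefficients and gives continuous dependence on the datum.

**Compactness.** By interior $L^p$ and Schauder estimates for (2.1), a bound on $u$ gives uniform Hölder bounds on $u,u_t,u_x,u_{xx}$ away from the initial time. If the coefficients depend only on $t$, differentiating in $x$ gives such bounds for all $\partial_x^ku$ and $\partial_t\partial_x^ku$.

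Hence any bounded sequence of translates has a subsequence converging locally, with these derivatives, to a solution. Its coefficients are limits of translates of the original ones, and the convolutions converge by dominated convergence. We call this *passing to a limit of translates*.

**Weights.** The function $\omega=\operatorname{sech}(\varepsilon(x-x_0))$ satisfies $|\omega'|\le\varepsilon\omega$ and $|\omega''|\le\varepsilon^2\omega$. By Cauchy–Schwarz,
$$
\int\omega\,(P*f)^2\le\|P\|_{L^1}\,\|e^{\varepsilon|\cdot|}P\|_{L^1}\int\omega f^2.\tag{2.2}
$$

**Normalisation.** Suppose $a=a(t)$ and $b=b(t)$. Use $u/u^*$ as the unknown, $\int_0^tbu^*$ as time and $\sqrt\Lambda\,x$ as space, and multiply $\psi$ by $\Lambda/u^*$. The resolvent identity gives
$$
u_t=d\,u_{xx}-\beta\,(u\psi_x)_x+u(1-u),\qquad
-\psi_{xx}=\alpha u-\kappa_0v-\kappa_1\widetilde K*v.\tag{2.3}
$$
Here $d=\Lambda/(bu^*)$, $\beta=1/b$, $K=\frac12e^{-|x|}$ and $v=K*u$. The probability density $\widetilde K$ is the rescaled kernel belonging to $\min\{\lambda_1,\lambda_2\}$, and
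$$
\kappa_0=\frac{\alpha_1\lambda_1-\alpha_2\lambda_2}{\Lambda},\qquad
\kappa_1=\alpha_1\Big(1-\frac{\lambda_1}\Lambda\Big)-\alpha_2\Big(1-\frac{\lambda_2}\Lambda\Big).
$$
Thus $\kappa_0+\kappa_1=\alpha$, $(\kappa_0)_+=p$ and $(\kappa_1)_+=q$. If $\lambda_1=\lambda_2$, then (2.3) is (1.2) with $\chi=\alpha/b$.

## 3. A maximum principle over families of intervals

In Sections 3 and 4, $u$ is a solution as in Theorem 2. The constants $c,C,\delta>0$ depend only on $\inf u$, $\sup u$, and the bounds and Lipschitz constants of $d,\chi$. The same constants therefore work for all limits of translates. Write
$$
z=u_x/u,\qquad y=z_x,\qquad W=1+2y-z^2 .
$$
The goal of this section is to prove $W\ge0$.

For $\xi<\eta$, put $r=(\eta-\xi)/2$ and $m=\int_\xi^\eta u\,dx$, and define
$$
E(t,\xi,\eta)=\ln\frac{m^2}{4\,u(t,\xi)\,u(t,\eta)\sinh^2r}.
$$
We often suppress $t$. The function $W/2$ is the difference between the Schwarzian derivatives of $\int u\,dx$ and $e^x$. The quantity $E$ is the corresponding cross-ratio distortion, familiar from one-dimensional dynamics [11].

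### 3.1. Identities for $E$

If $\bar u$ is the mean of $u$ on $(\xi,\eta)$, then
$$
E=2\ln\bar u-\ln u(\xi)-\ln u(\eta)-2\ln\frac{\sinh r}{r}.
$$
So $E$ extends to a smooth symmetric function of $(\xi,\eta)$ that vanishes on the diagonal, together with its gradient. The spatial derivatives of $E$ and $E_t$ are bounded. Consequently
$$
|E|\le Cr^2,\qquad E\le C\min\{r^2,1\},\qquad
|E_t|+|E_\xi|+|E_\eta|+|(\partial_\xi+\partial_\eta)^2E|\le Cr.\tag{3.1}
$$
Taylor expansion gives
$$
E(x-r,x+r)=-\tfrac13r^2W(x)+o(r^2).\tag{3.2}
$$
With $A=u(\xi)/m$ and $B=u(\eta)/m$, we have
$$
E_\xi=\coth r-2A-z(\xi),\qquad E_\eta=2B-\coth r-z(\eta).\tag{3.3}
$$

Split $(\xi,\eta)$ at a point $x$ into two intervals, with masses $m_1,m_2$ and half-lengths $r_1,r_2$. Put
$$
P=2u(x)(m_1^{-1}+m_2^{-1}),\qquad Q=\coth r_1+\coth r_2=\frac{\sinh r}{\sinh r_1\sinh r_2}.
$$
The definition of $E$ and (3.3) give
$$
E(\xi,\eta)-E(\xi,x)-E(x,\eta)=2\ln\frac PQ,\qquad
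E_\eta(\xi,x)-E_\xi(x,\eta)=P-Q.\tag{3.4}
$$

Call $(\xi,\eta)$ *indecomposable* if $E(\xi,\eta)\ge E(\xi,x)+E(x,\eta)$ for every $x\in(\xi,\eta)$. Let $x_0$ be its midpoint, and for $|s|\le r$ set
$$
\theta(s)=\frac1m\int_\xi^{x_0+s}u,\qquad \rho(s)=\frac{\cosh r-\cosh s}{\sinh r}.
$$
At $x=x_0+s$ we have $P=2\theta'/(\theta(1-\theta))$ and $Q=2/\rho$. So the interval is indecomposable exactly when
$$
\rho\,\theta'\ge\theta(1-\theta)\quad\text{on }(-r,r).\tag{3.5}
$$
Note that $\theta'(-r)=A$ and $\theta'(r)=B$. Finally, define
$$
X=2\int_{-r}^r\theta'^2-\coth r,\qquad N=\int_{-r}^r\rho\,\theta',\qquad \Delta=\coth r-A-B,
$$
and the operator
$$
\mathcal M=\partial_t+\chi v_x(\xi)\,\partial_\xi+\chi v_x(\eta)\,\partial_\eta-d\,(\partial_\xi+\partial_\eta)^2 .
$$

**Lemma 5.** *For every interval,*
$$
-\mathcal ME=mH+d\big[z(\xi)^2+z(\eta)^2-2(B-A)^2\big],\qquad H:=X+\chi N+(1-\chi)\Delta .
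$$

*Proof.* Equation (1.2) gives
$$
\mathcal M\ln u(\xi)=d\,z(\xi)^2+1-\chi v(\xi)-(1-\chi)u(\xi),
$$
and likewise at $\eta$. Integrating (1.2) over $(\xi,\eta)$ gives $\mathcal Mm=m-\int_\xi^\eta u^2$, so
$$
\mathcal M\ln m=d\,(B-A)^2+1-m\int\theta'^2 .
$$
Also $\mathcal M(2\ln\sinh r)=\chi\coth r\,\big(v_x(\eta)-v_x(\xi)\big)$.

Integrating $v-v_{xx}=u$ against $\cosh(x-x_0)$ gives
$$
v(\xi)+v(\eta)-\coth r\,\big(v_x(\eta)-v_x(\xi)\big)
=\int_\xi^\eta\frac{u\cosh(x-x_0)}{\sinh r}\,dx=m(\coth r-N).
$$
Combine these identities with $u(\xi)+u(\eta)=m(\coth r-\Delta)$. ∎

The nonlocal terms have cancelled: the right-hand side depends only on $u$ in $[\xi,\eta]$.

### 3.2. Indecomposable intervals

**Lemma 6.** *If (3.5) holds, then $X+\frac23\Delta\ge0$ and $X+N\ge0$.*

*Proof.* Let $S_\pm=\sinh\frac{r\pm s}2$, so that $\rho=2S_+S_-/\sinh r$. Put
$$
k=\frac{\theta}{1-\theta}\,\frac{S_-}{S_+}.
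$$
By (3.5), $(\ln k)'=\frac{\theta'}{\theta(1-\theta)}-\frac1\rho\ge0$. The limits of $k$ at $-r$ and $r$ are $2A\sinh r$ and $(2B\sinh r)^{-1}$. Hence $k\ge2A\sinh r$ and $k^{-1}\ge2B\sinh r$ throughout.

Using $\sinh^2r=S_+^2+S_-^2+2S_+S_-\cosh r$, we obtain
$$
\begin{aligned}
\theta'\ge\frac{\theta(1-\theta)}{\rho}
&=\frac{k(1-\theta)^2+k^{-1}\theta^2}{2\sinh r}+\theta(1-\theta)\coth r\\
&\ge A(1-\theta)^2+B\theta^2+\theta(1-\theta)\coth r .
\end{aligned}
$$
Multiplying by $\theta'$ and integrating gives $\int\theta'^2\ge\frac13(A+B)+\frac16\coth r$. This is the first inequality.

For the second, by (3.5) it suffices to show that
$$
I:=\int_{-r}^r\big(2\theta'^2+\theta(1-\theta)\big)\,ds\ge\coth r .
$$
With $\varphi=2\theta-1$, we have $I=\frac r2+\frac12\int(\varphi'^2-\frac12\varphi^2)$ and $\varphi(\pm r)=\pm1$. Let $r_0=\pi/\sqrt2$.

Suppose $r<r_0$. The first Dirichlet eigenvalue $(\pi/2r)^2$ exceeds $\frac12$, so this quadratic functional is minimised by its critical point $\sin(s/\sqrt2)/\sin(r/\sqrt2)$. Thus
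$$
I\ge f(r):=\frac r2+\frac1{\tau(r)},\qquad \tau(r)=\sqrt2\tan\frac r{\sqrt2}.
$$
Since $\tau'=1+\frac12\tau^2\ge\sqrt{1+\tau^2}$, we have $\tau\ge\sinh r$. Therefore $f'=-\tau^{-2}\ge(\coth r)'$. As $f(r)-\coth r\to0$ when $r\to0$, it follows that $f\ge\coth$ on $(0,r_0)$.

If $r\ge r_0$, the arithmetic–geometric mean inequality gives
$$
I\ge2\sqrt2\int_0^1\sqrt{\theta(1-\theta)}\,d\theta=\frac{r_0}2=f(r_0-)\ge\coth r_0\ge\coth r.\qquad∎
$$

**Lemma 7.** *On every indecomposable interval,*
$$
\mathcal ME\le-\delta E+C\big(|E_\xi|+|E_\eta|\big).
$$

*Proof.* Since $\frac13\le\chi\le1$ and $N>0$, Lemma 6 gives
$$
H=\frac{3(1-\chi)}2\Big(X+\frac23\Delta\Big)+\frac{3\chi-1}2(X+N)+\frac{1-\chi}2N\ge0.
$$
It also gives $H\ge\chi N+(\frac13-\chi)\Delta\ge\frac13N-|\Delta|$. Considering the cases $|\Delta|\le N/6$ and $|\Delta|>N/6$, we find
$$
mH+2d\Delta^2\ge\min\{mN/6,\ dN^2/18\}.
$$
Now
$$
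mN\ge(\inf u)\int\rho=2(\inf u)(r\coth r-1)\ge c\min\{r^2,r\},
$$
and $m\le2r\sup u$. Together with (3.1), this yields
$$
mH+2d\Delta^2\ge c\min\{r^2,1\}\ge\delta E .
$$

By (3.3), $z(\xi)+E_\xi=(B-A)+\Delta$ and $z(\eta)+E_\eta=(B-A)-\Delta$. Since $z,E_\xi,E_\eta$ are bounded,
$$
z(\xi)^2+z(\eta)^2-2(B-A)^2\ge2\Delta^2-C\big(|E_\xi|+|E_\eta|\big).
$$
Lemma 5 completes the proof. ∎

### 3.3. The maximum principle

An interval that maximises $E$ need not be indecomposable. We therefore maximise sums over families of intervals.

**Proposition 8.** *We have $E\le0$ everywhere. Hence $W\ge0$, by (3.2).*

*Proof.* Suppose $E$ is positive somewhere, and fix a small $\varepsilon>0$. A *configuration* consists of a time $t$, a bounded window $[\ell_-,\ell_+]$, and a finite or countable family of disjoint open intervals $I_k$ in the window. Its value is
$$
e^{-\varepsilon(\ell_+-\ell_-)}\sum_kE(t,I_k).
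$$
By (3.1), the sum converges absolutely and is at most $C(\ell_+-\ell_-)$. So the supremum $\sigma$ of all values is finite and positive, and the windows of a maximising sequence have bounded length.

*Step 1: we may assume the supremum is attained.* Translate each member of a maximising sequence so that $t=0$ and $\ell_-=0$, and pass to a limit of the translated solutions. Order each family by decreasing length, adding degenerate intervals if it is finite. Then $|I_k|\le C/k$.

Along a diagonal subsequence, $\ell_+$ and all endpoints converge, and the limiting open intervals are disjoint. Since $|E(I_k)|\le C/k^2$, the limiting configuration has value $\sigma$ for the limiting solution. By dominated convergence, every configuration for that solution has value at most $\sigma$.

We now work with this solution. Discard the empty intervals and put $\Sigma=\sum_kE(0,I_k)>0$.

*Step 2: optimality conditions.* Splitting an interval cannot increase the value, so every $I_k$ is indecomposable. Shrinking cannot increase it either, so $E_\xi\le0\le E_\eta$ on every $I_k$. Consider the right endpoint of a member $(\xi,\eta)$.

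* Suppose $\eta=\ell_+$. Moving $\eta$ and $\ell_+$ to the right together gives $E_\eta\le\varepsilon\Sigma$.
* Suppose another member has the form $(\eta,\zeta)$. Merging the two cannot increase the value. By (3.4), $E_\eta(\xi,\eta)-E_\xi(\eta,\zeta)\le0$, so both derivatives vanish.
* In the remaining case, there are arbitrarily small $h>0$ such that $\eta+h$ lies in no member. Otherwise, by connectedness, one member would cover a right neighbourhood of $\eta$ and would start at $\eta$. Extend $(\xi,\eta)$ to $(\xi,\eta+h)$ and delete the members contained in $(\eta,\eta+h)$. By (3.1), the sum changes by $hE_\eta+O(h^2)$. Hence $E_\eta=0$.

Left endpoints are treated symmetrically. Therefore
$$
\sum_k\big(|E_\xi|+|E_\eta|\big)(0,I_k)\le2\varepsilon\Sigma.\tag{3.6}
$$

*Step 3: two global variations.* Translating the whole configuration in space gives
$$
\sum_k(\partial_\xi+\partial_\eta)^2E(0,I_k)\le0.
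$$
Next, change the time to $h$, and move the window and all intervals by $x\mapsto x+h\chi(0)v_x(0,x)$. This map is increasing for small $|h|$. The derivative of the value at $h=0$ vanishes, so
$$
\sum_k\big(E_t+\chi v_x(\xi)E_\xi+\chi v_x(\eta)E_\eta\big)
=\varepsilon\chi\big(v_x(\ell_+)-v_x(\ell_-)\big)\Sigma\ge-C\varepsilon\Sigma .
$$
In both variations, termwise differentiation is justified by (3.1) and $\sum_k|I_k|<\infty$.

Combining these inequalities with Lemma 7 and (3.6), we get
$$
-C\varepsilon\Sigma\le\sum_k\mathcal ME(0,I_k)\le-\delta\Sigma+C\varepsilon\Sigma .
$$
The constants do not depend on $\varepsilon$, so this is impossible for small $\varepsilon$. ∎

## 4. A Lyapunov functional and the proof of Theorem 2

Differentiating the equation for $\ln u$ gives
$$
z_t=d(y_x+2zy)-\chi v_x(1+y)-\chi v_{xx}z-(1-\chi)uz.\tag{4.1}
$$
Let $\mathcal L=\partial_t+(\chi v_x-2dz)\partial_x-d\partial_x^2$. Using $v_{xxx}=v_x-uz$, we find
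$$
\begin{aligned}
\mathcal Lz&=-\chi v_{xx}z-\chi v_x-(1-\chi)uz,\\
\mathcal Ly&=2dy^2-\chi v_{xx}(1+2y)-\chi v_xz+\chi uz^2-(1-\chi)u(y+z^2).
\end{aligned}
$$
Since $\mathcal L(z^2)=2z\mathcal Lz-2dy^2$, it follows that
$$
\mathcal LW=-2\chi v_{xx}W+6dy^2+2u\big(\chi z^2-(1-\chi)y\big).\tag{4.2}
$$

**Step 1: $\inf W>0$.** Otherwise, by Proposition 8, a limit of translates has $W\ge0$ and $W(0,0)=0$. At that point $\mathcal LW\le0$ and $2y=z^2-1$. The right-hand side of (4.2) there equals
$$
6dy^2+u\big((3\chi-1)z^2+1-\chi\big).
$$
This is positive if $y\neq0$. If $y=0$, then $z^2=1$ and it equals $2\chi u>0$. Either case is a contradiction.

**Step 2: a local dissipation identity.** By Step 1, $G=\sqrt W$ is bounded away from zero and has bounded derivatives. Equation (4.2) becomes
$$
G_t+(\chi v_xG-dG_x)_x=d\Big(\frac{G_x^2+3y^2}{G}+2zG_x\Big)+\frac uG\big(\chi z^2-(1-\chi)y\big).\tag{4.3}
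$$
Put
$$
\varrho=G^2+z^2=1+2y,\qquad \Phi=\arctan(z/G)-zG.
$$
Then $2zG_x+\Phi_x=2y(zG_x-Gy)/\varrho$. Also $(uz)_x=u(y+z^2)$.

Add $\big(d\Phi+(1-\chi)uz\big)_x$ to both sides of (4.3). The right-hand side becomes
$$
\begin{aligned}
\mathcal R={}&\frac dG\Big[G_x^2+\frac{2zG}{\varrho}\,yG_x+\Big(3-\frac{2G^2}{\varrho}\Big)y^2\Big]\\
&+\frac u{2G}\Big[\big(3\chi-1+3(1-\chi)G\big)z^2+(1-\chi)(G-1)^2(G+1)\Big].
\end{aligned}
$$
We have $|2zG|\le\varrho$, $G^2\le\varrho$ and $3\chi-1+3(1-\chi)G\ge2\min\{1,G\}$. Hence
$$
\mathcal R\ge cZ,\qquad Z:=G_x^2+y^2+z^2.
$$

Define the energy density
$$
e=1+y-G=\tfrac12\big((G-1)^2+z^2\big)\ge0.
$$
Since $y_t=(z_t)_x$, equation (4.1) and the modified form of (4.3) give
$$
e_t=F_x-\mathcal R,\qquad F=d\,(e_x+2zy+\Phi)-\chi v_xe-\chi v_{xx}z.\tag{4.4}
$$

**Step 3: decay.** From $|G-1|\le|G^2-1|\le2|y|+z^2$ we get $e\le CZ$ and
$$
|e_x|=|(G-1)G_x+zy|\le CZ.
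$$
As a function of $(z,G)$, $\Phi$ vanishes together with its gradient at $(0,1)$, so $|\Phi|\le Ce$. Therefore $|F|\le C(Z+v_{xx}^2)$.

Take $\omega=\operatorname{sech}(\varepsilon x)$ with $\varepsilon\le\frac12$. Since $v_{xx}=K'*(uz)$, inequality (2.2) gives $\int\omega v_{xx}^2\le C\int\omega z^2$. For small $\varepsilon$, (4.4) then yields
$$
\frac{d}{dt}\int\omega e\le-(c-C\varepsilon)\int\omega Z\le-c'\int\omega e,\qquad c'>0.
$$
The function $\int\omega e$ is nonnegative and bounded on the whole time axis, so it vanishes identically. Thus $z\equiv0$, and $u$ is a uniformly positive entire solution of $u'=u(1-u)$. Hence $u\equiv1$. ∎

## 5. Proofs of Theorems 3 and 1

We use Theorem 4, whose proof in Section 6 is independent of this section.

Suppose a solution with $\inf u_0>0$ does not converge uniformly to $u^*$. By Theorem 4, a limit of its translates gives a uniformly positive entire solution $u\not\equiv1$ of (2.3), with coefficients obeying the same bounds. To prove global stability, it therefore suffices to exclude such solutions.

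### Proof of Theorem 3

Let $u$ be a uniformly positive entire solution of (2.3), with $0<\beta\le\bar\beta:=1/b_{\inf}$. Put
$$
\underline u=\inf u,\qquad M=\sup v,\qquad D=M-\underline u\ge0 .
$$
The bounds $u\ge\underline u$ and $\underline u\le v\le M$ pass to limits of translates.

First take a limit in which $u$ attains $\underline u$. At that point $-\psi_{xx}\ge-(p+q)D$, so (2.3) gives
$$
1-\underline u\le\bar\beta(p+q)D.\tag{5.1}
$$

Next take another limit of the original solution, in which $v(0,0)=M$, and work at $t=0$. Write $\langle h\rangle=\int Kh\,dx$, and set
$$
g=M-v,\qquad w=g+\operatorname{sgn}(x)g',\qquad \Pi=M-w=v+\operatorname{sgn}(x)v_x .
$$
Then $0\le g\le D$ and $g(0)=g'(0)=0$. Since $|v_x|\le v-\underline u$, we have $\Pi\ge0$ and $g\le D(1-e^{-|x|})$. In particular, $\langle g\rangle\le D/2$.

The function $K\Pi$ is continuous, and $(K\Pi)'=K'u$. Convolve (2.3) with $K$, evaluate at the origin and integrate by parts. This gives
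$$
0\le M-\langle u^2\rangle+\beta\,\langle-\psi_{xx}\Pi\rangle.\tag{5.2}
$$

If $h(0)=0$, integration by parts gives $\langle\operatorname{sgn}(x)h'\rangle=\langle h\rangle$, and also $\langle h''\rangle=\langle h\rangle$ when $h$ is $C^2$. Moreover, $\langle u\rangle=M$ and
$$
u-M=g''-g=\operatorname{sgn}(x)w'-w.
$$
These facts yield
$$
\begin{gathered}
\langle\Pi\rangle=M-2\langle g\rangle,\qquad
\langle\Pi g\rangle=M\langle g\rangle-\tfrac32\langle g^2\rangle,\\
\langle\Pi(u-M)\rangle=\tfrac12\langle w^2\rangle=\langle g^2\rangle+\tfrac12\langle g'^2\rangle,\qquad
\langle u^2\rangle=M^2+\langle g''^2\rangle+2\langle g'^2\rangle .
\end{gathered}
$$
By (2.3), $-\psi_{xx}\le\alpha(u-M)+pg+qD$. Using $\Pi\ge0$, $\alpha\le p+q$ and $g^2\le Dg$, we obtain
$$
\langle-\psi_{xx}\Pi\rangle\le\tfrac12(p+q)\langle g'^2\rangle+pM\langle g\rangle+qMD .
$$
Insert this in (5.2). The terms in $\langle g'^2\rangle$ have a nonpositive sum because $\bar\beta(p+q)<1$. Hence
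$$
M-1\le\bar\beta\big(\tfrac12p+q\big)D.\tag{5.3}
$$

Adding (5.1) and (5.3) gives $D\le\bar\beta(\frac32p+2q)D$, so $D=0$. The same two inequalities then give $\underline u=M=1$. Since $u\ge1$ and $K*u\le1$, we conclude that $u\equiv1$. ∎

### Proof of Theorem 1

If $\alpha_2=0$, the value of $\lambda_2$ does not affect $u$. So we may assume $\lambda_1=\lambda_2=\lambda$, and then $p=\alpha_+$ and $q=0$.

*Part 1.* If $b_{\inf}>\frac32\alpha_+$, apply Theorem 3. Otherwise $\alpha>0$ and $2b_{\inf}\le3\alpha$, so the hypotheses give $\alpha\le b(t)\le3\alpha$. Then $\chi=\alpha/b\in[\frac13,1]$, and Theorem 2 applies.

*Part 2.* With $u=(a/b)U$, the stationary equation is
$$
U''+a\Big[-\frac\alpha b(UV')'+U(1-U)\Big]=0,\qquad V=(\lambda-\partial_x^2)^{-1}U.
$$
Its left-hand side is a smooth map from $H^2$ to $L^2$ on even $2\pi/k$-periodic functions. The linearisation at $U=1$ multiplies $\cos(jkx)$ by $S(a,j^2k^2)$, where
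$$
S(a,s)=-s+a\Big(\frac\alpha b\,\frac s{s+\lambda}-1\Big).
$$
Since $\alpha>b$, for large $k$ there is $a_k\asymp k^2$ with $S(a_k,k^2)=0$ and $\partial_aS(a_k,k^2)>0$. The other zero of $S(a_k,\cdot)$ is $a_k\lambda/k^2$, which lies in $(0,k^2)$ for large $k$.

So the kernel and cokernel are both spanned by $\cos kx$, and the eigenvalue crosses zero transversally. The Crandall–Rabinowitz theorem [4] gives solutions $U=1+h\cos kx+o(h)$, with $a\to a_k$ as $h\to0$. For small $h\ne0$ they are positive and nonconstant. They are even, so they also solve the half-line problem. ∎

## 6. Proof of Theorem 4

This section uses established methods: localised integral estimates (compare [6]), and the observation of Hamel and Henderson [5] that the nonlocal terms are small wherever $u$ is small. A constant is *universal* if it depends only on the quantities listed in Theorem 4.

**Part 1.** Let $\omega=\operatorname{sech}(\varepsilon(x-x_0))$ and $J(t)=\int\omega u$. The function $\psi_x$ is the convolution of $u$ with a bounded, exponentially decaying kernel. By (2.2),
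$$
\Big|\int\omega'u\psi_x\Big|\le C\varepsilon\int\omega u^2 .
$$
Fixing $\varepsilon$ small, we obtain universal constants $C_1,C_2>0$ with
$$
J'\le(a_{\sup}+\varepsilon^2)J-\tfrac12b_{\inf}\int\omega u^2\le C_1J-C_2J^2 .
$$
Thus $J\le\max\{J(t_0),C_1/C_2\}$, and also $J\le C_1/C_2+1/(C_2(t-t_0))$.

Put $n(t)=\sup_{x_0}\int_{x_0}^{x_0+1}u$. Then $n$ is bounded on the existence interval in terms of $\|u_0\|_\infty$, and is universally bounded for $t\ge t_0+1$. Also $\|\psi_x\|_\infty\le Cn$.

For $0<t-s\le1$, Duhamel's formula and the heat kernel bounds give
$$
\|u(t)\|_\infty\le\min\Big\{\|u(s)\|_\infty,\frac{Cn(s)}{\sqrt{t-s}}\Big\}
+C\int_s^t\frac{1+n(\tau)}{\sqrt{t-\tau}}\,\|u(\tau)\|_\infty\,d\tau .
$$
Apply the singular Gronwall inequality [9, §7.1]. The first term in the minimum gives a bound on every bounded time interval in terms of $\|u_0\|_\infty$, and hence global existence. The second gives a universal bound on $\|u(s+1)\|_\infty$ for $s\ge t_0+1$.

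**Part 2.** We claim that there is a universal $m_0>0$ such that the coefficient $\Gamma$ in (2.1) satisfies
$$
t\ge t_0+3,\quad u(t,x)\le2m_0\quad\Longrightarrow\quad\Gamma(t,x)\ge\tfrac12a_{\inf}.\tag{6.1}
$$
If not, there are solutions $u_j$, with coefficients obeying the same bounds, and points at which $u_j\to0$ and $\Gamma_j<\frac12a_{\inf}$. Translate these points to the origin. By part 1, a subsequence converges on $(-1,0]\times\mathbb R$ to a nonnegative solution that vanishes at the origin. By the strong maximum principle it vanishes identically. Then $(\Gamma_j-a_j)(0,0)\to0$, a contradiction.

Since $\Gamma$ is bounded, $u\ge c(R)$ on $[t_0,t_0+3]\times\mathbb R$ for some $c(R)\in(0,m_0]$. Let $\ell$ solve
$$
\ell'=\tfrac12a_{\inf}\,\ell\Big(1-\frac{\ell}{2m_0}\Big),\qquad \ell(t_0+3)=c(R).
$$
Wherever $w=\ell-u$ is positive, (6.1) gives $w_t-w_{xx}+\psi_xw_x\le\frac12a_{\inf}w$. The maximum principle for bounded functions yields $u\ge\ell$ for $t\ge t_0+3$. As $\ell$ increases to $2m_0$, part 2 follows.

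**Part 3.** Take the solutions with datum $1$ at time $-j$. By parts 1 and 2, a subsequence converges as $j\to\infty$ to an entire solution with $m_0\le u\le M_0$. It is even if $a,b$ are even.

Now suppose $a,b$ have period $T$ in $t$. Let $\pi_j$ be the odd $4j$-periodic function equal to $x$ on $[-j,j]$ and to $2j-x$ on $[j,3j]$. Replace $a,b$ by $a(t,\pi_j(x))$ and $b(t,\pi_j(x))$. The same $m_0,M_0$ work for these coefficients.

On the Banach space of continuous $4j$-periodic functions (even ones, for the half line), define
$$
\mathcal P\phi=\ln u(T,\cdot),\qquad\text{where } u(0,\cdot)=e^\phi .
$$
This map is continuous, and by parabolic regularity it sends bounded sets to relatively compact sets. By parts 1 and 2, a fixed ball contains all sufficiently high iterates of any bounded set. Browder's theorem [2] implies that a self-map of a Banach space with these three properties has a fixed point.

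The fixed point gives a $T$-periodic solution, which satisfies $m_0\le u\le M_0$ by parts 1 and 2. Letting $j\to\infty$ along a subsequence gives the required solution of (1.1). ∎
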